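\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ic}{\mathbin{\square}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\med}{Med}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{A short proof of the convex infimum convolution inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Feldheim, Marsiglietti, Nayar and Wang proved that for a symmetric measure on the line, Maurey's
convex property $(\tau)$ with a quadratic-linear cost is equivalent to the convex Poincar\'e
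inequality and to a geometric decay of the tails. We give a short proof, with smaller constants.
The main implication is obtained by integrating one pointwise inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Concentration of product measures is usually derived from a one dimensional functional inequality
which is stable under taking products. The Poincar\'e and log-Sobolev inequalities are the best
known examples, see \cite{L}. Another one is Maurey's property $(\tau)$, introduced in \cite{M}.
A probability measure $\mu$ on $\R^n$ has this property with a cost function $\vp\geq 0$ if
\begin{equation}\label{tau}
  \left(\int e^{f\ic\vp}\dd\mu\right)\left(\int e^{-f}\dd\mu\right)\leq 1,
  \qquad\text{where}\qquad (f\ic\vp)(x)=\inf_y\{f(y)+\vp(x-y)\},
\end{equation}
for all bounded measurable $f$. Maurey verified \eqref{tau} for the exponential measure and a
quadratic-linear cost, and in this way recovered the two-level concentration inequality of
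Talagrand \cite{T}.

With such a cost, \eqref{tau} fails as soon as the support of a measure on the line has a gap.
Many more measures are allowed if only convex functions are tested. For instance, Maurey showed
that every measure with bounded support satisfies \eqref{tau} for convex $f$, with a quadratic
cost. The subject of this note is the description of all symmetric measures on $\R$ for which the
convex version of \eqref{tau} holds with a quadratic-linear cost.

We use the terminology of \cite{FMNW}. For a convex function $f$ on $\R$ the symbol $f'$ denotes
the right derivative, which is what the convention of \cite{FMNW} amounts to. We write $|x|_p$ for
the $l_p$ norm on $\R^n$ and $B_p^n$ for its closed unit ball.

\begin{definition}
A Borel probability measure $\mu$ on $\R$ satisfies the \emph{convex Poincar\'e inequality} with
constant $C_p$ if $\var_\mu f\leq C_p\int (f')^2\dd\mu$ whenever $f:\R\to\R$ is convex and $f'$ is
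bounded.
\end{definition}

\begin{definition}
For $h>0$ and $\lambda\in[0,1)$, the class $\M(h,\lambda)$ consists of the symmetric Borel
probability measures on $\R$ such that $\mu[x+h,\infty)\leq\lambda\mu[x,\infty)$ for all $x\geq0$.
\end{definition}

\begin{definition}
Put $\vp_0(x)=\frac12x^2$ for $|x|\leq1$ and $\vp_0(x)=|x|-\frac12$ for $|x|>1$. A Borel
probability measure on $\R$ has the \emph{convex exponential property $(\tau)$} with constant
$C_\tau$ if \eqref{tau} holds with $\vp(x)=\vp_0(x/C_\tau)$ for all convex $f:\R\to\R$ which are
bounded from below.
\end{definition}

Apart from the values of two constants, the following is the main theorem of Feldheim,
Marsiglietti, Nayar and Wang \cite{FMNW}. The equivalence of (a) and (b) goes back to Bobkov and
G\"otze \cite[Theorem 4.2]{BG}.

\begin{thm}\label{main}
For a symmetric Borel probability measure $\mu$ on $\R$ these statements are equivalent:
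\begin{itemize}
\item[(a)] $\mu\in\M(h,\lambda)$ for some $h>0$ and $\lambda\in[0,1)$,
\item[(b)] $\mu$ satisfies the convex Poincar\'e inequality with some constant $C_p>0$,
\item[(c)] $\mu$ has the convex exponential property $(\tau)$ with some constant $C_\tau>0$.
\end{itemize}
More precisely, (a) gives (c) with $C_\tau=6h/(1-\lambda)$, (c) gives (b) with
$C_p=\frac12C_\tau^2$, and (b) gives (a) with $h=2\sqrt{C_p}$ and $\lambda=\frac12$.
\end{thm}

\noindent The constants in \cite{FMNW} are $C_\tau=17h/(1-\lambda)^2$, $C_p=\frac12C_\tau^2$ and
$h=\sqrt{8C_p}$, $\lambda=\frac12$. They follow from Theorem \ref{main}, since (c) is preserved
when $C_\tau$ increases and (a) is preserved when $h$ increases.

The new constant carries over to the consequences drawn in \cite{FMNW}. In the next three
statements $\mu=\mu_1\otimes\dots\otimes\mu_n$ with $\mu_i\in\M(h,\lambda)$, and
$C_\tau=6h/(1-\lambda)$.

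\begin{cor}\label{tensor}
Inequality \eqref{tau} holds with $\vp(x)=\sum_{i=1}^n\vp_0(x_i/C_\tau)$ for every convex
$f:\R^n\to\R$ which is bounded from below.
\end{cor}

\begin{cor}\label{sets}
If $A\subset\R^n$ is closed and convex, $\mu(A)>0$ and $t\geq0$, then
\[
  \mu\left(A+\sqrt{2t}\,C_\tau B_2^n+2tC_\tau B_1^n\right)\geq1-\frac{e^{-t}}{\mu(A)}.
\]
\end{cor}

\begin{cor}\label{functions}
Let $f:\R^n\to\R$ be convex, $a$-Lipschitz for $|\cdot|_2$ and $b$-Lipschitz for $|\cdot|_1$. Let
$t\geq0$ and $r=C_\tau(a\sqrt{2t}+2bt)$. Then each of the sets $\{f>\med_\mu f+r\}$ and
$\{f<\med_\mu f-r\}$ has measure at most $2e^{-t}$.
\end{cor}

The substance of Theorem \ref{main} lies in the passage from (a) or (b) to (c), and we know of
three earlier proofs. In \cite{FMNW} one truncates the slope of $f$, defines a discrete gradient
adapted to the position of the minimum of $f$, proves a weighted Poincar\'e inequality for this
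gradient in four steps according to the shape of $f$, and bounds $f\ic\vp$ in terms of the same
gradient. Gozlan, Roberto, Samson, Shu and Tetali \cite{GRSST} start from a discrete log-Sobolev
inequality for the exponential measure, transport it to $\mu$, and run the Hamilton--Jacobi
argument of \cite{BGL}. Adamczak and Strzelecki \cite{AS} also use that argument, after proving
modified log-Sobolev inequalities for convex and for concave functions. The last two proofs do not
need symmetry, and \cite{AS} works in $\R^n$. We treat only the symmetric case.

Our proof differs from that of \cite{FMNW} in two ways. First, we estimate $f$ in terms of
$g=f\ic\vp$, rather than $g$ in terms of $f$. The function $g$ is automatically Lipschitz, and the
estimate comes from a tangent line, so both the truncation and the discrete gradient disappear.
Second, we pair the points $x$ and $-x$ and work with $\max\{g(x),g(-x)\}$. This function is convex
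and non-decreasing on $[0,\infty)$ whatever the shape of $f$, so there are no cases to consider.
The outcome is a pointwise inequality, Lemma \ref{pointwise}, in which the measure does not appear.

Several ingredients are borrowed. Deducing \eqref{tau} from a pointwise bound on
$e^{f\ic\vp}+e^{-f}$ is the method of \cite[Theorem 3]{M}, where the computation is said to be
inspired by Johnson and Schechtman \cite{JS}. From \cite{FMNW} we take the normalization at the
origin, the function $e^s+e^{-s}-2$, and the use of symmetry to control the negative values of a
convex function. Lemma \ref{hardy} is the first step of \cite[Lemma 1]{FMNW}, attributed there to
\cite{BG}, specialized to convex functions. Inequality \eqref{gain} is a variant of a standard
property of the Hopf--Lax formula. The two remaining implications are proved along known lines:
(c) gives (b) by linearization, as in \cite[Corollary 3]{M}, with a tangent line bound that also
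appears in \cite{SS}, and (b) gives (a) by the test functions of \cite{FMNW}.

Section \ref{sec:proof} contains the proof of Theorem \ref{main} and relies on none of the cited
results. The corollaries are derived in Section \ref{sec:conc}.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Throughout this section $X$ is a random variable with law $\mu$, and $R=|X|$. If
$\mu\in\M(h,\lambda)$, then by symmetry
\begin{equation}\label{tail}
  \PP(R\geq t+h)\leq\lambda\,\PP(R\geq t),\qquad t>0.
\end{equation}
The first lemma is an integrated form of this condition.

\begin{lem}\label{hardy}
Let $\mu\in\M(h,\lambda)$. If $w:\R\to[0,\infty)$ is convex, $w(0)=0$ and $\E w(R)<\infty$, then
\[
  (1-\lambda)\,\E w(R)\leq h\,\E w'(R).
\]
\end{lem}

\begin{proof}
We have $w'\geq0$ on $[0,\infty)$, so Fubini's theorem and \eqref{tail} give
\[
  \E w((R-h)_+)=\int_0^\infty w'(t)\,\PP(R\geq t+h)\dd t
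  \leq\lambda\int_0^\infty w'(t)\,\PP(R\geq t)\dd t=\lambda\,\E w(R).
\]
By convexity $w(R)-w((R-h)_+)\leq h\,w'(R)$, and it remains to take expectations.
\end{proof}

Now let $f:\R\to\R$ be convex and bounded from below, and let $g=f\ic\vp_0$. Then $g$ is finite and
$g\leq f$. It is convex, because $f(y)+\vp_0(x-y)$ is convex in $(x,y)$, and $1$-Lipschitz, because
$\vp_0$ is. Suppose that $g(0)=0$ and define
\[
  G(x)=\max\{g(x),g(-x)\},\qquad w=e^{G}+e^{-G}-2.
\]
Since $g(x)+g(-x)\geq2g(0)=0$, we have $|g|\leq G$. Thus $G$ is non-negative, convex and
$1$-Lipschitz, with $G(0)=0$. Consequently $w$ is convex, $w(0)=0$ and $0\leq w(x)\leq e^{|x|}$.

\begin{lem}\label{pointwise}
In this setting the function $S=e^{g}+e^{-f}$ satisfies
\[
  S(x)+S(-x)\leq4+\tfrac23\bigl(6w(x)-w'(x)\bigr),\qquad x\geq0.
\]
\end{lem}

\begin{proof}
Fix $x\geq0$ and put $p=G'(x)\in[0,1]$. Replacing $f$ by $f(-\,\cdot)$ changes neither $G$ nor the
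assertion, so we may assume that $G(x+p)=g(x+p)$. The tangent line to $G$ at $x$ and the definition
of $g$ give
\begin{equation}\label{gain}
  G(x)+p^2\leq G(x+p)=g(x+p)\leq f(x)+\tfrac12p^2.
\end{equation}
From now on $G$, $w$ and $w'$ are evaluated at $x$. By \eqref{gain},
\[
  e^{-f(x)}\leq e^{-G}e^{-p^2/2}\leq\frac{e^{-G}}{1+p^2/2}\leq e^{-G}\left(1-\tfrac13p^2\right).
\]
Moreover, $e^{g(x)}\leq e^G$ and $S(-x)\leq e^{g(-x)}+e^{-g(-x)}\leq e^G+e^{-G}$, as $g\leq f$ and
$|g|\leq G$. The sum of these three bounds is
\begin{equation}\label{sum}
  S(x)+S(-x)\leq4+2w-\tfrac13p^2e^{-G}.
\end{equation}
Finally, let $u=e^G-1$, so that $w=u^2e^{-G}$. Using $p\leq1$ and $2pu\leq2u^2+\frac12p^2$ we get
\[
  w'=p\,(e^G-e^{-G})=(pu^2+2pu)\,e^{-G}\leq3w+\tfrac12p^2e^{-G}.
\]
Hence $\frac13p^2e^{-G}\geq\frac23w'-2w$, and we insert this into \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
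Passing from $X$ to $X/C$ divides $h$, $\sqrt{C_p}$ and $C_\tau$ by $C$ and leaves $\lambda$
unchanged. In the first two implications we may therefore take $C_\tau=1$.

\medskip
\textit{(a) implies (c).} Here $6h=1-\lambda$, so $\lambda e^h\leq e^{\lambda-1+h}<1$. By
\eqref{tail} we have $\PP(R\geq(k+1)h)\leq\lambda^k$ for $k\geq1$, and thus $\E e^R<\infty$.

Let $f$ be convex and bounded from below. Adding a constant to $f$ does not affect \eqref{tau}, so
we may assume that $g=f\ic\vp_0$ vanishes at $0$. Then $\E w(R)\leq\E e^R<\infty$, and Lemma
\ref{hardy} reads $6\,\E w(R)\leq\E w'(R)$. By the symmetry of $\mu$ and Lemma \ref{pointwise},
\[
  \E e^{g(X)}+\E e^{-f(X)}=\tfrac12\E\bigl(S(R)+S(-R)\bigr)
  \leq2+\tfrac13\E\bigl(6w(R)-w'(R)\bigr)\leq2.
\]
Two non-negative numbers with sum at most $2$ have product at most $1$, which is \eqref{tau}.

\medskip
\textit{(c) implies (b).} Let $f$ be convex with $f'$ bounded, and assume first that $f$ is bounded
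from below. Take $\e>0$ so small that $\e|f'|\leq1$. We have $f(y)\geq f(x)+f'(x)(y-x)$, and
$pt+\vp_0(t)\geq-\frac12p^2$ for $|p|\leq1$, $t\in\R$. Therefore
$(\e f)\ic\vp_0\geq\e f-\frac12\e^2(f')^2$. If $Y$ is an independent copy of $X$, then (c) gives
\[
  \E e^{Z_\e}\leq1,\qquad\text{where}\qquad Z_\e=\e\bigl(f(X)-f(Y)\bigr)-\tfrac12\e^2f'(X)^2.
\]
In particular $e^{\e f(X)}$ is integrable, and so is $f(X)$. Thus
$\E Z_\e=-\frac12\e^2\,\E f'(X)^2$ and
\[
  \E\,\frac{e^{Z_\e}-1-Z_\e}{\e^2}\leq\tfrac12\E f'(X)^2.
\]
The integrand on the left is non-negative. Letting $\e\to0$, we obtain from Fatou's lemma
\[
  \var_\mu f=\tfrac12\E\bigl(f(X)-f(Y)\bigr)^2\leq\tfrac12\E f'(X)^2.
\]
For general $f$ apply this to $\max\{f,-n\}$, whose derivative at each point is $f'$ or $0$, and
use Fatou's lemma again as $n\to\infty$.

\medskip
\textit{(b) implies (a).} Fix $s\geq0$ and let $f(x)=(x-s)_+$. By (b) the variance of $f(X)$ is
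finite. Since $\PP(f(X)>0)\leq\frac12$, the Cauchy--Schwarz inequality gives
$(\E f(X))^2\leq\frac12\E f(X)^2$. Hence, for $h=2\sqrt{C_p}$,
\[
  2C_p\,\mu[s+h,\infty)\leq\tfrac12\E f(X)^2\leq\var_\mu f\leq C_p\,\mu[s,\infty),
\]
that is, $\mu\in\M(h,\frac12)$.
\end{proof}

\begin{rem*}
The constant $6h/(1-\lambda)$ is optimal up to a factor which tends to $3$ as $\lambda\to1$.
Indeed, for $b=h/\ln(1/\lambda)$ the measure with density $\frac1{2b}e^{-|x|/b}$ lies in
$\M(h,\lambda)$ and has variance $2b^2$. For this measure (c) forces $2b^2\leq\frac12C_\tau^2$,
that is, $C_\tau\geq2h/\ln(1/\lambda)$. The order $h/(1-\lambda)$, with a larger numerical factor,
can also be extracted from \cite{FMNW} by means of the inclusion
$\M(h,\lambda)\subset\M(kh,\lambda^k)$.
\end{rem*}

\section{Concentration properties}\label{sec:conc}

The arguments of this section are standard, see \cite[Lemmas 4 and 5]{M} and
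\cite[Section 3]{FMNW}. They are not used in the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{tensor}]
We use induction on $n$, the case $n=1$ being Theorem \ref{main}. Write
$\mu=\tilde\mu\otimes\mu_n$ and $\vp(x,s)=\tilde\vp(x)+\vp_n(s)$ for $x\in\R^{n-1}$, $s\in\R$. Put
$f_s=f(\cdot,s)$ and $\psi(s)=\ln\int e^{f_s\ic\tilde\vp}\dd\tilde\mu$. Then
\[
  \int e^{-f_s}\dd\tilde\mu\leq e^{-\psi(s)},\qquad
  \int e^{(f\ic\vp)(x,s)}\dd\tilde\mu(x)\leq e^{(\psi\ic\vp_n)(s)}.
\]
The first inequality is the induction hypothesis, and it shows that $\psi$ is finite. The second
holds because $(f\ic\vp)(x,s)\leq(f_r\ic\tilde\vp)(x)+\vp_n(s-r)$ for every $r$. Clearly
$\psi\geq\inf f$, and $\psi$ is convex by H\"older's inequality, since $(f_s\ic\tilde\vp)(x)$ is
convex in $s$. Integrate both inequalities against $\mu_n$ and apply Theorem \ref{main} to $\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sets}]
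Let $K=\sqrt{2t}\,C_\tau B_2^n+2tC_\tau B_1^n$. If $\vp(x)\leq t$, write $x=y+z$, where $y$ keeps
the coordinates of $x$ with $|x_i|\leq C_\tau$ and $z$ keeps the others. Then
$|y|_2^2\leq2tC_\tau^2$ and $|z|_1\leq2tC_\tau$, so $\{\vp\leq t\}\subset K$. The convex function
$f(x)=C_\tau^{-1}\inf_{v\in A}|x-v|_1$ vanishes on $A$. As $\vp$ is $C_\tau^{-1}$-Lipschitz for
$|\cdot|_1$, we have $(f\ic\vp)(x)\geq\inf_{v\in A}\vp(x-v)$, which is at least $t$ outside $A+K$.
Corollary \ref{tensor} now gives $e^t\bigl(1-\mu(A+K)\bigr)\mu(A)\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{functions}]
With $K$ as above, $\{f\leq s\}+K\subset\{f\leq s+r\}$ for every $s\in\R$. By Corollary \ref{sets},
\[
  \mu(\{f\leq s\})\,\mu(\{f>s+r\})\leq e^{-t}.
\]
The choice $s=\med_\mu f$ bounds the upper tail. For $s<\med_\mu f-r$ the second factor is at least
$\frac12$, and letting $s$ increase to $\med_\mu f-r$ bounds the lower tail.
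\end{proof}

\end{document}
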